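\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{fact}[thm]{Fact}
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{ThmA}{Theorem A}
\newtheorem*{ThmB}{Theorem B}
\newtheorem*{ThmC}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}

\title{The transmission functions of finite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all functions of the form $(a,b)\mapsto r(D+au-bv)+1$, where $D$ is a divisor on a finite graph with marked vertices $u,v$ and $r$ is the Baker--Norine rank. This answers a question of Pflueger for finite graphs. On an algebraic curve such a function is encoded by a permutation matrix. We show that on finite graphs one obtains exactly the periodic alternating sign matrices. As a consequence, we also determine the restrictions to finite sets of the transmission functions of metric graphs.
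\end{abstract}

\maketitle

\section{Introduction}

Let $L$ be a line bundle on a smooth projective curve with two marked points $u$ and $v$. The numbers $h^0(L(au-bv))$ describe the relative position of two flags of subspaces, and so they are encoded by a single permutation of $\ZZ$. This \emph{transmission permutation} behaves well when curves degenerate to chains, which makes it a useful tool in Brill--Noether and Hurwitz--Brill--Noether theory; see \cite{P26}.

Divisors on graphs also have a rank, defined by Baker and Norine \cite{BN} and related to the algebraic one by specialization \cite{B}. Following Pflueger \cite{P22a}, the \emph{transmission function} of a divisor $D$ on a twice-marked graph $(G,u,v)$ is
\[
s_D(a,b)=r(D+au-bv)+1,\qquad (a,b)\in\ZZ^2.
\]
(Conventions in the literature differ by a shift or a sign in the variables.) The divisor $D$ is called \emph{submodular} if the second difference
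\[
\Delta s_D(a,b)=s_D(a,b)-s_D(a-1,b)-s_D(a,b+1)+s_D(a-1,b+1)
\]
is never negative. In that case $\Delta s_D$ is a permutation matrix, as it is on a curve. Using the chains of loops of \cite{CDPR}, Pflueger \cite{P22a} showed that every periodic permutation occurs, and that on metric graphs so does every permutation with finitely many inversions.

The Baker--Norine rank is not defined as the dimension of a vector space, and submodularity can fail. Pflueger and Solomon \cite{PS} showed that it fails on some theta graphs and on most twice-marked banana graphs of genus at least $3$. In \cite[\S 6]{P22a}, Pflueger asks which transmission functions occur for non-submodular divisors. To our knowledge, only particular families of examples have been computed so far.

Every transmission function $s$ of a finite graph has three elementary properties:
\begin{itemize}
\item[(S1)] the differences $s(a+1,b)-s(a,b)$ and $s(a,b-1)-s(a,b)$ lie in $\{0,1\}$;
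\item[(S2)] there is an integer $\chi$ with $s(a,b)=\max\{0,\chi+a-b\}$ whenever $|a-b|$ is large enough;
\item[(S3)] there is an integer $k\geq 1$ with $s(a+k,b+k)=s(a,b)$ for all $a,b$.
\end{itemize}
These are the periodic \emph{slipface functions} in the terminology of \cite{P22b}. Our main result, Theorem~\ref{thm:main}, says that there is no other constraint.

\begin{ThmA}
A function $s\colon\ZZ^2\to\ZZ$ is the transmission function of a divisor on a twice-marked finite graph if and only if it satisfies \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
\end{ThmA}

This identifies the objects that replace permutations on graphs. A $\ZZ\times\ZZ$ matrix is an \emph{alternating sign matrix} if, in each row and each column, the non-zero entries form a finite sequence $1,-1,1,\dots,-1,1$. It is \emph{periodic} if it is invariant under $(a,b)\mapsto(a+k,b+k)$ for some $k\geq1$. The next statement is Corollary~\ref{cor:asm}.

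\begin{ThmB}
The matrices $\Delta s_D$ of divisors on twice-marked finite graphs are exactly the periodic alternating sign matrices.
\end{ThmB}

Pflueger's question also concerns metric graphs. If $u-v$ is a torsion class, Theorem A gives the complete answer there too. If it is not, transmission functions need not be periodic and we do not classify them globally; see Remark~\ref{rmk:metric}. We do determine everything that can be seen on finitely many twists, in Theorem~\ref{thm:local}. Write $x^+=\max\{x,0\}$.

\begin{ThmC}
Let $X\subset\ZZ^2$ be finite, $\chi\in\ZZ$ and $t\colon X\to\ZZ$. There is a divisor $D$ on a twice-marked metric graph of some genus $g$, with $\deg D-g+1=\chi$ and $s_D|_X=t$, if and only if
\begin{equation}\label{eq:local}
t(a,b)\geq\max\{0,\chi+a-b\}\quad\text{and}\quad t(a,b)-t(a',b')\leq (a-a')^++(b'-b)^+
\end{equation}
for all $(a,b),(a',b')\in X$. The graph can then be chosen to be a finite graph.
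\end{ThmC}

The proof of Theorem A is constructive and has two steps. In Section~\ref{sec:fans} we join a new vertex to given vertices of a graph by long paths. Using reduced divisors, we show that chips placed on the new vertex affect the rank exactly as if they had been dealt in turn to the given vertices. With two paths, the new vertex acts as a \emph{balancer} in the sense of the counting networks of Aspnes, Herlihy and Shavit \cite{AHS}. In Section~\ref{sec:lists} we build a network of balancers that sends exactly $s(a,b)$ chips to one vertex of a banana graph and all other chips to the other vertex. The network is read off from the square ice configuration associated with $s$, a standard way to draw an alternating sign matrix \cite{EKLP}, by replacing crossings with turns as for pipe dreams \cite{BB}. Section~\ref{sec:classification} combines the two steps.

\section{Notation and preliminaries}

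\subsection{Graphs and divisors}
Unless we say otherwise, a graph is finite, connected and loopless, and it may have multiple edges. The genus of $G$ is $g=|E(G)|-|V(G)|+1$. A divisor is an integer combination of vertices, which we view as a configuration of chips. For $\varphi\colon V(G)\to\ZZ$, let $\dv(\varphi)$ be the divisor whose value at $p$ is the sum of $\varphi(p')-\varphi(p)$ over all edges $pp'$. Two divisors are linearly equivalent, written $D\sim D'$, if they differ by some $\dv(\varphi)$. Adding $\dv(\varphi)$ for the indicator function $\varphi$ of a set $S$ is called \emph{firing} $S$; it sends one chip along each edge leaving $S$. A divisor class is \emph{effective} if it contains a divisor with non-negative values.

We write $h_G(D)=r(D)+1$. By the definition of the Baker--Norine rank,
\begin{equation}\label{eq:h}
h_G(D)=\min\{\deg E \mid E\geq 0\text{ and the class of }D-E\text{ is not effective}\}.
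\end{equation}
We set $\chi(D)=\deg D-g+1$. The Riemann--Roch theorem \cite{BN} gives $h_G(D)\geq\chi(D)$, with equality if $\deg D>2g-2$.

\subsection{Reduced divisors and rank-determining sets}
Fix a vertex $q$. A divisor $D$ is \emph{$q$-reduced} if it is non-negative away from $q$ and every non-empty set $S\subseteq V(G)\setminus\{q\}$ contains a vertex $p$ such that $D(p)$ is less than the number of edges from $p$ to $V(G)\setminus S$. This is the condition tested by Dhar's burning algorithm \cite{Dhar}.

\begin{fact}[{\cite[\S 3]{BN}}]\label{fact:reduced}
Every divisor class contains a unique $q$-reduced divisor. The class is effective if and only if this divisor is non-negative at $q$.
\end{fact}

The rank of a divisor on a graph equals its rank on the associated metric graph with unit edge lengths \cite{HKN}. Moreover, the vertex set of any loopless model of a metric graph is rank-determining \cite{Luo}. We use these results in the following form.

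\begin{fact}[\cite{HKN,Luo}]\label{fact:luo}
Suppose that $G$ is obtained from a loopless graph $G_0$ by subdividing edges. Then, for every divisor $D$ on $G$, the minimum in \eqref{eq:h} is attained by a divisor $E$ supported on $V(G_0)$.
\end{fact}

\subsection{Transmission functions}
A twice-marked graph is a triple $(G,u,v)$ with $u,v\in V(G)$. In our notation, $s_D(a,b)=h_G(D+au-bv)$. We recall why the conditions of Theorem A are necessary; compare \cite{P22a,PS}.

\begin{lma}\label{lma:necessary}
The function $s_D$ satisfies \textup{(S1)}, \textup{(S2)} with $\chi=\chi(D)$, and \textup{(S3)}.
\end{lma}

\begin{proof}
By \eqref{eq:h}, adding a chip increases $h_G$ by $0$ or $1$. This gives (S1). Property (S2) follows from Riemann--Roch and the vanishing of $h_G$ in negative degree. There are finitely many classes of degree $0$, so $ku\sim kv$ for some $k\geq1$, which gives (S3).
\end{proof}

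\section{Fans}\label{sec:fans}

In this section we introduce the one operation on graphs that we need, and we compute its effect on the rank.

\subsection{Moving chips through a fan}

\begin{defn}
Let $G$ be a graph, let $k\geq2$ and $M\geq1$, and let $p_1,\dots,p_k$ be vertices of $G$, not necessarily distinct. Put $L=kM$. To \emph{attach a fan} of scale $M$ at $(p_1,\dots,p_k)$ is to add a vertex $w$ and, for each $i$, a new path of length $L$ from $w$ to $p_i$. We call $w$ the \emph{center} of the fan and denote the resulting graph by $G'$.
\end{defn}

For $0\leq y\leq L$, let $z_i(y)$ be the vertex of the $i$-th path that lies $y$ steps from $w$. Define
\[
Z=\sum_{i=1}^{k-1}z_i(L-iM),\qquad P(t)=\sum_{i=1}^k\Big(\Big\lfloor\frac{t-i}{k}\Big\rfloor+1\Big)p_i\quad(t\in\ZZ).
\]
Thus $P(0)=0$ and $P(t)-P(t-1)=p_t$, with indices read modulo $k$. In other words, $P(t)$ is the result of dealing $t$ chips in turn to $p_1,\dots,p_k$. The degree of $Z$ is $k-1$, which is also the increase in genus. Hence $\chi(A+Z)$ on $G'$ equals $\chi(A)$ on $G$ for every divisor $A$ on $G$.

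\begin{lma}\label{lma:deal}
For every $t\in\ZZ$ we have $Z+tw\sim P(t)+Z_t$ on $G'$, where $Z_t$ consists of one chip on each of $k-1$ of the paths, at distance at least $M$ from both ends of that path. Moreover, $kw\sim p_1+\dots+p_k$.
\end{lma}

\begin{proof}
For $y\in\ZZ$ write $y=cL+\bar y$ with $0\leq\bar y<L$, and put $\langle y\rangle_i=z_i(\bar y)+c(p_i-w)$. Then
\[
\langle y+1\rangle_i-\langle y\rangle_i=z_i(\bar y+1)-z_i(\bar y),
\]
also when $\bar y=L-1$. Given integers $y_1,\dots,y_k$, firing the set of all $z_i(y)$ with $0\leq y\leq\bar y_i$ therefore turns $\sum_i\langle y_i\rangle_i$ into $\sum_i\langle y_i+1\rangle_i$. So the class of
\[
Y_t=\sum_{i=1}^k\big\langle (k+t-i)M\big\rangle_i
\]
does not depend on $t$.

The residues of the numbers $(k+t-i)M$ modulo $L$ are $0,M,\dots,(k-1)M$ in some order. The quotients are the coefficients of $P(t)$, and they add up to $t$. Hence
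\[
Y_t=w+Z_t+P(t)-tw,
\]
where $Z_t$ is as in the statement and depends only on $t$ modulo $k$. Since $Z_0=Z$, the relation $Y_0\sim Y_t$ is the first claim. The second claim is the case $t=k$.
\end{proof}

\subsection{The rank after attaching a fan}
The chips of $Z_t$ allow us to carry out any bounded sequence of firing moves on $G$ without being disturbed by the fan.

\begin{lma}\label{lma:effective}
Let $A$ be a divisor on $G$. For all sufficiently large $M$ and all $t\in\ZZ$, the class of $A+Z_t$ is effective on $G'$ if and only if the class of $A$ is effective on $G$.
\end{lma}

\begin{proof}
Fix $q\in V(G)$, and let $A'=A+\dv(\varphi)$ be the $q$-reduced divisor equivalent to $A$ on $G$. Suppose that $M>\max\varphi-\min\varphi$. Let the $j$-th path be the one without a chip of $Z_t$. After adding a constant we may assume $\varphi(p_j)=0$.

Extend $\varphi$ by $0$ on the $j$-th path, including $w$. For $i\neq j$, let $z_i(y)$ be the chip on the $i$-th path and put $c=\varphi(p_i)$. Then $|c|<M$, so $0<y-c<L$. On this path, let $\varphi$ change linearly from $0$ to $c$ on the segment with ends $z_i(y)$ and $z_i(y-c)$, and let it be constant on either side of the segment. The extension is constant on the first and last edge of each path, and its only effect on the $i$-th path is to move the chip from $z_i(y)$ to $z_i(y-c)$. Thus
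\[
A+Z_t\sim A'+Z'
\]
on $G'$, where $Z'$ has one chip in the interior of each path other than the $j$-th.

We claim that $A'+Z'$ is $q$-reduced. Let $S\subseteq V(G')\setminus\{q\}$ be non-empty. If $S$ meets $V(G)$, then $S\cap V(G)$ contains a vertex as required, because $A'$ is $q$-reduced on $G$. Assume now that $S$ misses $V(G)$. If $S$ meets the $j$-th path, its vertex on that path closest to $p_j$ has no chip and has an edge leaving $S$. Otherwise $S$ consists of interior vertices of the other paths. A maximal segment of $S$ then carries at most one chip, while two edges leave it, so an end of the segment is as required. This proves the claim.

The divisors $A'$ and $A'+Z'$ have the same value at $q$, and we conclude by Fact~\ref{fact:reduced}.
\end{proof}

\begin{prop}\label{prop:fan}
Let $A$ be a divisor on $G$ and let $t\in\ZZ$. For all sufficiently large $M$,
\[
h_{G'}(A+Z+tw)=h_G(A+P(t)).
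\]
In particular, one scale $M$ can be chosen for any finite set of pairs $(A,t)$.
\end{prop}

\begin{proof}
Put $m=h_G(A+P(t))$. By Fact~\ref{fact:luo}, the left-hand side can be computed with divisors $E=E_0+ew$, where $E_0\geq0$ is a divisor on $G$ and $e\geq0$. For such an $E$, put
\[
E^\flat=E_0+P(t)-P(t-e).
\]
This is an effective divisor on $G$ of the same degree as $E$, and every effective divisor on $G$ arises in this way. By Lemma~\ref{lma:deal},
\[
A+Z+tw-E\sim\big(A+P(t)-E^\flat\big)+Z_{t-e}.
\]
There are finitely many $E$ of degree at most $m$. Choose $M$ so large that Lemma~\ref{lma:effective} applies to all the corresponding divisors $A+P(t)-E^\flat$. Then the class of $A+Z+tw-E$ is effective whenever $\deg E<m$, and it is not effective for some $E$ of degree $m$.
\end{proof}

\section{Realizable lists}\label{sec:lists}

We now iterate Proposition~\ref{prop:fan} to distribute the chips of $au-bv$ according to more complicated rules. Throughout this section, fix $n\geq1$ and the strip
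\[
\Omega=\{(a,b)\in\ZZ^2\mid 0\leq a-b\leq n\}.
\]

\subsection{Merging and halving}

\begin{defn}\label{def:realizable}
Let $\psi_1,\dots,\psi_m\colon\Omega\to\ZZ_{\geq0}$ be functions with sum $a-b$. The list $(\psi_1,\dots,\psi_m)$ is \emph{realizable} if the following holds. For every graph $G$, all vertices $p_1,\dots,p_m$ of $G$, not necessarily distinct, and every divisor $A$ on $G$, there is a divisor $D$ on some twice-marked graph such that $\chi(D)=\chi(A)$ and
\[
s_D(a,b)=h_G\Big(A+\sum_{j=1}^m\psi_j(a,b)\,p_j\Big)\qquad\text{for all }(a,b)\in\Omega.
\]
\end{defn}

The order of the entries does not matter.

\begin{lma}\label{lma:start}
For $K\geq2$ and $1\leq i\leq K$, let $\tau_i(a,b)$ be the number of integers $j\equiv i\pmod K$ with $b<j\leq a$. Then $(\tau_1,\dots,\tau_K)$ is realizable.
\end{lma}

\begin{proof}
Let $G$, $p_1,\dots,p_K$ and $A$ be given. Attach a fan with center $u$ at $(p_1,\dots,p_K)$, with associated divisors $Z$ and $P(t)$. To the result, attach a fan with center $v$ at $(p_K,\dots,p_1)$, with associated divisors $Z^*$ and $P^*(t)$. Since the order is reversed, $P^*(-b)=-P(b)$. Put $D=A+Z+Z^*$, so that $\chi(D)=\chi(A)$.

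Choose first the scale of the fan at $u$, and then that of the fan at $v$, large enough. Two applications of Proposition~\ref{prop:fan} give
\[
s_D(a,b)=h_G\big(A+P(a)-P(b)\big)=h_G\Big(A+\sum_i\tau_i(a,b)\,p_i\Big)
\]
for the finitely many $(a,b)\in\Omega$ with $0\leq b<K$. Either fan can be regarded as the one attached last, so Lemma~\ref{lma:deal} gives $Ku\sim p_1+\dots+p_K\sim Kv$. Both sides are therefore invariant under $(a,b)\mapsto(a+K,b+K)$, and the equality holds on all of $\Omega$.
\end{proof}

\begin{lma}\label{lma:operations}
Each of the following operations turns a realizable list into a realizable list:
\begin{enumerate}
\item \emph{merging}, which replaces two entries by their sum;
\item \emph{halving}, which replaces an entry $\psi$ by the two entries $\lceil\psi/2\rceil$ and $\lfloor\psi/2\rfloor$.
\end{enumerate}
\end{lma}

\begin{proof}
For (1), assign the same vertex to both entries.

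For (2), let $(\psi,\psi_2,\dots,\psi_m)$ be realizable. Let $G$, $A$ and vertices $p,p',p_2,\dots,p_m$ be given. Attach a fan with center $w$ at $(p,p')$. For this fan, $P(t)=\lceil t/2\rceil p+\lfloor t/2\rfloor p'$. All entries take values between $0$ and $n$, so for a large scale Proposition~\ref{prop:fan} gives
\[
h_{G'}\Big(A+Z+\psi\,w+\sum_{j\geq2}\psi_jp_j\Big)=h_G\Big(A+\lceil\psi/2\rceil p+\lfloor\psi/2\rfloor p'+\sum_{j\geq2}\psi_jp_j\Big)
\]
on all of $\Omega$. Now apply Definition~\ref{def:realizable} to the graph $G'$, the vertices $w,p_2,\dots,p_m$ and the divisor $A+Z$.
\end{proof}

If two entries take values in $\{0,1\}$, then merging them and halving the result replaces them by their maximum and their minimum.

\subsection{Tracks}
The goal of the rest of this section is the following statement.

\begin{prop}\label{prop:two}
Let $f\colon\ZZ^2\to\ZZ$ satisfy \textup{(S1)} and \textup{(S3)}. Suppose that $f(a,a)=0$ for all $a$, and that there is an integer $c>0$ with $f(a,b)=a-b-c$ whenever $a-b\geq n$. Then the list $(f,\,a-b-f)$ is realizable.
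\end{prop}

Fix such an $f$, with a period $k\geq2$. We use the coordinates $x=a+b$ and $y=a-b$, and call $y$ the \emph{height}. Let $\sigma$ be the translation $(a,b)\mapsto(a+1,b+1)$, which increases $x$ by $2$.

An integer point $(x,y)$ with $y\geq0$ is a \emph{face} if $x+y$ is even and a \emph{node} if $x+y$ is odd. So the faces are the pairs $(a,b)$ with $a\geq b$. Join two nodes by a \emph{segment} if they differ by $(1,\pm1)$. Each segment separates two faces whose heights differ by one. By (S1), the value of $f$ on the upper face exceeds its value on the lower face by $1$ or by $0$. Color the segment \emph{red} in the first case and \emph{blue} in the second.

The two segments at a node of height $0$ have the same color, because $f$ vanishes at height $0$. At a node $(x,y)$ with $y\geq1$ there are two segments on the left and two on the right. On each side, the number of red ones is the difference between the values of $f$ on the faces $(x,y+1)$ and $(x,y-1)$. So exactly one of the following holds:
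\begin{itemize}
\item each of the two straight lines through the node keeps its color there;
\item the two lower segments have one color and the two upper segments have the other.
\end{itemize}
In the second case we call the node a \emph{turn}. All segments at a node of height greater than $n$ are red, so all turns have height at most $n$.

A \emph{track} is a path of segments that is the graph of a function $\gamma\colon\ZZ\to\ZZ_{\geq0}$. Let $\one_\gamma$ be the function on faces that equals $1$ if $y>\gamma(x)$ and $0$ otherwise. It vanishes at height $0$. When we cross a segment upwards, it increases by one if the segment belongs to $\gamma$, and it does not change otherwise.

For $0\leq d\leq n$ we partition the segments into a family of tracks $\cT_d$. At a node of height $0$, connect the two segments. At a turn of height at most $d$, connect the two upper segments to each other and the two lower segments to each other. At all other nodes, go straight. The family $\cT_d$ is invariant under $\sigma^k$. The lowest nodes of each track have height at most $d$, so there are finitely many $\sigma^k$-orbits of tracks. Since $\cT_d$ partitions the segments, we have $\sum_{\gamma\in\cT_d}\one_\gamma=y$.

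For a positive multiple $K$ of $k$, let $\cT_d[K]$ be the list with one entry for each $\sigma^K$-orbit in $\cT_d$, namely the restriction to $\Omega$ of the sum of the $\one_\gamma$ over that orbit.

\begin{lma}\label{lma:tracks}
The list $\cT_d[K]$ is realizable for every $0\leq d\leq n$ and every positive multiple $K$ of $k$.
\end{lma}

\begin{proof}
We use induction on $d$. The tracks of $\cT_0$ are $\gamma_j(x)=|x-(2j-1)|$ for $j\in\ZZ$, and $y>\gamma_j(x)$ is equivalent to $b<j\leq a$. So the case $d=0$ is Lemma~\ref{lma:start}. Now let $d\geq1$.

\smallskip\noindent\emph{Step 1: the tracks of $\cT_{d-1}$.}
Call a track of $\cT_{d-1}$ \emph{low} if it stays below height $d$, and \emph{open} otherwise. Tracks of $\cT_{d-1}$ go straight at all nodes of height at least $d$. Hence an open track $\gamma$ passes through height $d$ at most once downwards and at most once upwards, in this order.

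Both passages occur. Indeed, otherwise $\gamma$ stays below height $d$ along a half-line, and so it contains two segments that differ by a non-trivial power of $\sigma^k$. A track of $\cT_{d-1}$ is determined by any one of its segments. So $\gamma$ is invariant under this power and therefore low, a contradiction. Thus there are integers $\alpha(\gamma)<\beta(\gamma)$, the positions of the two passages, such that
\begin{equation}\label{eq:shape}
\gamma\leq d\ \text{ on }[\alpha,\beta],\qquad \gamma(x)=d+\dist(x,[\alpha,\beta])\ \text{ for }x\leq\alpha\text{ and for }x\geq\beta.
\end{equation}

\smallskip\noindent\emph{Step 2: the passage to $\cT_d$.}
Say that an open track $\gamma'$ \emph{follows} an open track $\gamma$ if $\alpha(\gamma')=\beta(\gamma)$ and the node $(\beta(\gamma),d)$ is a turn. Each turn of height $d$ arises from exactly one such pair. This relation divides the open tracks into \emph{chains}, that is, maximal sequences in which each track follows the previous one. There are finitely many chains up to powers of $\sigma^k$. An infinite chain contains two tracks in the same $\sigma^k$-orbit, so it is invariant under a non-trivial power of $\sigma^k$.

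By \eqref{eq:shape}, the family $\cT_d$ consists of the low tracks of $\cT_{d-1}$, the pointwise minimum of each chain, and the \emph{wedge} $x\mapsto d+|x-\xi|$ for each turn $(\xi,d)$.

A \emph{run} is a finite non-empty set $J$ of consecutive tracks in a chain. Its minimum $\gamma_J$ again satisfies \eqref{eq:shape}, for the union $[\alpha_J,\beta_J]$ of the intervals of its members. Write $\one_J$ for $\one_{\gamma_J}$. Suppose that the run $J'$ directly follows the run $J$, and let $\omega$ be the wedge at $\beta_J=\alpha_{J'}$. Then $\min\{\gamma_J,\gamma_{J'}\}=\gamma_{J\cup J'}$. Also $\max\{\gamma_J,\gamma_{J'}\}=\omega$, since both tracks lie weakly below $\omega$ and each contains one of its two rays. Therefore
\begin{equation}\label{eq:join}
\Big\lceil\frac{\one_J+\one_{J'}}2\Big\rceil=\one_{J\cup J'},\qquad
\Big\lfloor\frac{\one_J+\one_{J'}}2\Big\rfloor=\one_J\one_{J'}=\one_\omega.
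\end{equation}

\smallskip\noindent\emph{Step 3: joining the tracks of a block.}
By merging, it suffices to prove the lemma after replacing $K$ by a multiple. We may thus assume that $K\geq n$, that $\sigma^K$ preserves every infinite chain, and that $\beta_J-\alpha_J\leq2K$ for every finite chain $J$. Cut each infinite chain into consecutive runs $J_i=\sigma^{iK}J_0$, $i\in\ZZ$. Call these runs and the finite chains \emph{blocks}. The blocks partition the open tracks, and they are permuted freely by the powers of $\sigma^K$.

Each block $J$ has $\beta_J-\alpha_J\leq2K$. By \eqref{eq:shape}, the support of $\one_J$ in $\Omega$ lies in the range $\alpha_J-n<x<\beta_J+n$, which has length at most $4K$. Hence the translates of this support by the powers of $\sigma^{2K}$ are pairwise disjoint.

Start from the list $\cT_{d-1}[2K]$, which is realizable by induction. Choose a block $J$ in each $\sigma^{2K}$-orbit of blocks. The tracks of $J$ give distinct entries of the list. Join them one at a time, from left to right, each time by merging and then halving. By the disjointness just noted, \eqref{eq:join} remains valid on $\Omega$ when each function is replaced by the sum of its translates under the powers of $\sigma^{2K}$. So the entries coming from the tracks of $J$ are replaced by the $\sigma^{2K}$-orbit sums of $\one_J$ and of the wedges between consecutive tracks of $J$.

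\smallskip\noindent\emph{Step 4: joining the blocks of an infinite chain.}
For an infinite chain with blocks $J_i$, the list now contains the sum of the $\one_{J_i}$ over even $i$ and their sum over odd $i$. Merge these two entries to obtain $\psi=\sum_i\one_{J_i}$. On $\Omega$ the supports of $\one_{J_i}$ and $\one_{J_{i'}}$ are disjoint if $|i-i'|\geq2$. So $\psi\leq2$, and halving gives
\[
\lceil\psi/2\rceil=\max_i\one_{J_i},\qquad \lfloor\psi/2\rfloor=\sum_i\one_{J_i}\one_{J_{i+1}}.
\]
The first function is $\one_\gamma$, where $\gamma$ is the minimum of the chain; this track is invariant under $\sigma^K$. By \eqref{eq:join}, the second function is the sum over the $\sigma^K$-orbit of wedges between consecutive blocks.

Do this for every infinite chain. By Step 2, every track of $\cT_d$ now contributes to exactly one entry, and the tracks contributing to any one entry lie in a single $\sigma^K$-orbit. Merging the entries that belong to the same orbit gives $\cT_d[K]$, which is realizable by Lemma~\ref{lma:operations}.
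\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
All turns have height at most $n$, so each track of $\cT_n$ has a single color. The function $f$ and the sum of the $\one_\gamma$ over the red tracks both vanish at height $0$, and they change by the same amount across every segment. So they agree on all faces. It follows that the sum over the blue tracks is $a-b-f$. Both colors occur, since $c>0$ and all high segments are red. Colors are invariant under $\sigma^k$, so $(f,a-b-f)$ is obtained from $\cT_n[k]$ by merging. We conclude by Lemma~\ref{lma:tracks}.
\end{proof}

\section{Classification of transmission functions}\label{sec:classification}

\subsection{Finite graphs}
It remains to find a graph on which the first entry of the list in Proposition~\ref{prop:two} can be read off as a rank. Two vertices suffice.

\begin{lma}\label{lma:banana}
Let $G$ consist of two vertices $p,p'$ joined by $n+1$ edges. If $0\leq i\leq j\leq n$, then $h_G((i-1)p+jp')=i$.
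\end{lma}

\begin{proof}
Subtracting an effective divisor of degree less than $i$ leaves both values non-negative. Subtracting $ip$ gives $-p+jp'$, which is $p$-reduced because $0\leq j\leq n$. Its class is not effective by Fact~\ref{fact:reduced}.
\end{proof}

\begin{thm}\label{thm:main}
A function $s\colon\ZZ^2\to\ZZ$ is the transmission function of a divisor on a twice-marked finite graph if and only if it satisfies \textup{(S1)}, \textup{(S2)} and \textup{(S3)}.
\end{thm}

\begin{proof}
The conditions are necessary by Lemma~\ref{lma:necessary}. Conversely, suppose that they hold. Choose $N>|\chi|$ such that the formula in (S2) is valid for $|a-b|\geq N$. Put
\[
f(a,b)=s(a-N,b),\qquad n=2N,\qquad c=N-\chi>0.
\]
Then $f(a,b)=0$ for $a\leq b$, and $f(a,b)=a-b-c$ for $a-b\geq n$. Put $f'=a-b-f$. By (S1), both $f$ and $f'$ are non-decreasing in $a$. Comparing with the two boundaries of $\Omega$, we get
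\[
0\leq f\leq n-c\quad\text{and}\quad 0\leq f'\leq c\qquad\text{on }\Omega.
\]

Let $G$ be the graph of Lemma~\ref{lma:banana}, which has genus $n$, and let $A=-p+(n-c)p'$. Then $\chi(A)=-c$. By Proposition~\ref{prop:two}, there is a divisor $D$ on a twice-marked graph with $\chi(D)=-c$ and
\[
s_D=h_G\big((f-1)p+(n-c+f')p'\big)\qquad\text{on }\Omega.
\]
Since $0\leq f\leq n-c+f'\leq n$, Lemma~\ref{lma:banana} shows that $s_D=f$ on $\Omega$.

The equality extends to all of $\ZZ^2$. If $a<b$, then $0\leq s_D(a,b)\leq s_D(b,b)=0$. If $a-b>n$, then $s_D(b+n,b)=n-c$ and (S1) give $s_D(a,b)\leq a-b-c$, and Riemann--Roch gives the opposite inequality. So $s_D=f$, and $s$ is the transmission function of $D+Nu$.
\end{proof}

\begin{ex}\label{ex:sets}
For $S\subseteq\ZZ$, put $s_S(a,a)=1$ if $a\in S$, and $s_S(a,b)=(a-b)^+$ for all other pairs. This function satisfies (S1) and (S2), with $\chi=0$. By Theorem~\ref{thm:main}, it is a transmission function whenever $S$ is periodic. If $S$ contains both $a$ and $a+1$, then $\Delta s_S(a+1,a)=-1$, so $s_S$ does not come from a line bundle on a curve.
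\end{ex}

\subsection{Alternating sign matrices}

\begin{cor}\label{cor:asm}
The matrices $\Delta s_D$ of divisors on twice-marked finite graphs are exactly the periodic alternating sign matrices.
\end{cor}

\begin{proof}
A finitely supported sequence of integers has non-zero entries $1,-1,\dots,-1,1$ if and only if its sum is $1$ and its partial sums, taken from either fixed end, lie in $\{0,1\}$. If $s$ satisfies (S1)--(S3), then $\Delta s$ is periodic and vanishes for $|a-b|$ large, and
\begin{equation}\label{eq:sums}
\sum_{b'\geq b}\Delta s(a,b')=s(a,b)-s(a-1,b),\qquad
\sum_{a'\leq a}\Delta s(a',b)=s(a,b)-s(a,b+1).
\end{equation}
These sums lie in $\{0,1\}$ by (S1), and they equal $1$ for $a-b$ large by (S2). So $\Delta s$ is an alternating sign matrix.

Conversely, let $B$ be a periodic alternating sign matrix. Its rows are finitely supported, so by periodicity $B(a,b)=0$ for $|a-b|$ large. Hence
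\[
s(a,b)=\sum_{a'\leq a,\ b'\geq b}B(a',b')
\]
is a finite sum. It is periodic, vanishes for $a-b\ll0$, and satisfies $\Delta s=B$ and \eqref{eq:sums}. This gives (S1). For $a-b\gg0$ both differences in \eqref{eq:sums} equal $1$, so $s(a,b)-(a-b)$ is constant there. This gives (S2), and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{rmk}
For fixed $\chi$, conditions (S1)--(S3) are preserved by pointwise minima and maxima of pairs of functions. So the transmission functions of finite graphs with a given $\chi$ form a distributive lattice. This is a periodic counterpart of the lattice of finite alternating sign matrices, which is the MacNeille completion of the Bruhat order by a theorem of Lascoux and Sch\"utzenberger \cite{LS}.
\end{rmk}

\subsection{Metric graphs}
The transmission function of a divisor on a twice-marked metric graph satisfies (S1) and (S2), for the same reasons as in Lemma~\ref{lma:necessary}. It satisfies (S3) if $u-v$ is a torsion class. Ranks on a finite graph agree with ranks on the associated metric graph \cite{HKN}. So Theorem~\ref{thm:main} also classifies the transmission functions of metric graphs on which $u-v$ is torsion. Without this assumption we have the following.

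\begin{thm}\label{thm:local}
Let $X\subset\ZZ^2$ be finite, $\chi\in\ZZ$ and $t\colon X\to\ZZ$. The following are equivalent:
\begin{enumerate}
\item $t=s_D|_X$ for a divisor $D$ with $\chi(D)=\chi$ on a twice-marked finite graph;
\item $t=s_D|_X$ for a divisor $D$ with $\chi(D)=\chi$ on a twice-marked metric graph;
\item $t$ satisfies the inequalities \eqref{eq:local}.
\end{enumerate}
\end{thm}

\begin{proof}
Condition (1) implies (2) by \cite{HKN}, and (2) implies (3) by Riemann--Roch and (S1). Assume (3). For $k\geq1$, let $s(a,b)$ be the maximum of $0$, of $\chi+a-b$, and of the numbers
\begin{equation}\label{eq:cones}
t(a_0,b_0)-(a_0+mk-a)^+-(b-b_0-mk)^+,\qquad (a_0,b_0)\in X,\quad m\in\ZZ.
\end{equation}
Each of these functions of $(a,b)$ satisfies (S1), hence so does $s$. Clearly $s$ has period $k$. The number \eqref{eq:cones} is at most $t(a_0,b_0)$, and it is also at most $t(a_0,b_0)-(a_0-b_0)+(a-b)$. So it does not affect the maximum when $|a-b|$ is large, and $s$ satisfies (S2) with the given $\chi$.

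Let $k$ be large and let $(a,b)\in X$. The numbers \eqref{eq:cones} with $m\neq0$ are then negative. By \eqref{eq:local}, all remaining terms are at most $t(a,b)$, and equality holds for $(a_0,b_0)=(a,b)$. Thus $s|_X=t$. By Theorem~\ref{thm:main} we have $s=s_D$ for a divisor $D$ on a finite graph, and $\chi(D)=\chi$ by Lemma~\ref{lma:necessary}.
\end{proof}

\begin{rmk}\label{rmk:metric}
For metric graphs, one cannot simply omit (S3) from Theorem~\ref{thm:main}. The Jacobian of a metric graph is a compact torus, so there are arbitrarily large $m$ for which $m(u-v)$ is as close to $0$ as we wish. The loci of classes of given degree and rank at least $r$ are closed \cite{LPP}. Hence, for every finite $X\subset\ZZ^2$, there are infinitely many $m$ with $s_D(a+m,b+m)\leq s_D(a,b)$ on $X$. For instance, the function of Example~\ref{ex:sets} with $S=\ZZ\setminus\{0\}$ does not occur. We leave open which non-periodic functions occur. By Theorem~\ref{thm:local}, no further obstruction can be detected on finitely many twists.
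\end{rmk}

\end{document}
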